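\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}
\numberwithin{remark}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Pointwise and sharp weighted estimates of a generalized Oseen evolution operator in exterior domains, with applications to the Navier-Stokes flow past a rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study the evolution operator of the linearized Navier-Stokes system outside a 3D rigid body whose translational and angular velocities depend on time.
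After unit time, its Green tensor is shown to obey the same pointwise bound as in the whole space.
This gives the $L^q$-$L^r$ estimates with weight $(1+|x|)^\alpha$ on the exact range of $\alpha$, in a form that was known for $\alpha<1$.
It also determines, for every rigid motion, the large time behavior of the weighted operator norms up to constants.
The pointwise bound persists for small Navier-Stokes perturbations of a time-periodic flow with a wake.
We deduce sharp weighted rates for $0\le\alpha<2$, for initial disturbances that are small merely in $L^3$, and a global strong solution.
\end{abstract}

\section{Introduction}
Let a rigid body move in a prescribed manner through a viscous incompressible fluid in $\R^3$.
Seen from the body, the fluid fills a fixed exterior domain $D$, which we assume to have $C^{1,1}$-boundary.
The velocity $u$ and the pressure $\pi$ satisfy
\begin{equation}\label{ns}
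\begin{split}
&\partial_tu+\mathcal L(t)u+u\cdot\nabla u+\nabla\pi=0,\qquad \dv u=0\quad\mbox{in }D\times(0,\infty),\\
&u|_{\partial D}=\eta+\omega\times x,\qquad \lim_{|x|\to\infty}u=0,\qquad u(\cdot,0)=u_0,
\end{split}
\end{equation}
where $\mathcal L(t)=-\Delta-(\eta(t)+\omega(t)\times x)\cdot\nabla+\omega(t)\times$.
Throughout the paper, the translational velocity $\eta$ and the angular velocity $\omega$ fulfill
\begin{equation}\label{rigid}
\sup_t(|\eta(t)|+|\omega(t)|)+\sup_{t>s}\frac{|\eta(t)-\eta(s)|+|\omega(t)-\omega(s)|}{(t-s)^\theta}\le m
\end{equation}
for some $\theta\in(0,1]$ and $m<\infty$.
We denote by $T(t,s)$ the solution operator $f\mapsto u(t)$ of the linear problem
\begin{equation}\label{linear}
\partial_tu+\mathcal L(t)u+\nabla\pi=0,\qquad \dv u=0,\qquad u|_{\partial D}=0,\qquad u(\cdot,s)=f,
\end{equation}
and we use the abbreviations
\[
\rho(x)=1+|x|,\qquad \tau=t-s,\qquad \kappa=\frac32\Big(\frac1q-\frac1r\Big).
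\]

The operator $T(t,s)$ was constructed by Hansel and Rhandi \cite{HR14}.
Hishida \cite{Hi18,Hi20} proved its $L^q$-$L^r$ decay estimates, which extend those of the Stokes and Oseen semigroups \cite{MS,KS}.
The weight $\rho$ enters through the drift $(\omega\times x)\cdot\nabla$: Asami and Hishida \cite{AH25} showed that $T(t,s)f$ is a strong solution when $\rho f\in L^q$, $q>3/2$, and constructed local strong solutions of \eqref{ns}.
Weighted estimates for large time were obtained in \cite{KK,FT} for the Stokes semigroup and by Takahashi \cite{T24} for the Oseen semigroup.
Following \cite{T24}, Asami \cite{A26} has recently proved
\begin{equation}\label{asami}
\|\rho^\alpha T(t,s)f\|_r\le C\tau^{-\kappa}\big(\|\rho^\alpha f\|_q+(1+\tau)^\alpha\|f\|_q\big)
\end{equation}
for $0\le\alpha<1$ and $3/(3-\alpha)<q\le r$, together with a gradient estimate.
For $1\le\alpha<3$, the estimate in \cite{A26} has the factor $(1+\tau)^\alpha$ on the weighted norm as well.
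As an application, perturbations $w$ of a time-periodic flow with a wake were shown there to satisfy $\|\rho^\alpha w(t)\|_q=o(t^{-\frac12+\frac3{2q}+\alpha})$ for $\alpha<1$.
That paper leaves open the estimate \eqref{asami} for $\alpha\ge1$, the existence of a global strong solution, and the case of basic flows with the critical decay $|x|^{-1}$.

We treat these three problems by means of a pointwise estimate.
Let $\Phi(t,s)$ be the orthogonal matrix that solves $\partial_t\Phi=-\omega\times\Phi$, $\Phi(s,s)=I$, and let
\[
b(t,s)=\int_s^t\Phi(t,\sigma)\eta(\sigma)\,d\sigma,
\]
so that $|b(t,s)|$ is the displacement of the body between the times $s$ and $t$.
Theorem \ref{thm1} shows that the Green tensor of \eqref{linear} satisfies
\begin{equation}\label{green}
|G(x,y;t,s)|\le C\big(\sqrt{t-s}+|x+b(t,s)-\Phi(t,s)y|\big)^{-3},\qquad t-s\ge1.
\end{equation}
This is the classical bound for the fundamental solution in $\R^3$.
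Pointwise estimates of exterior flows have been given by Deuring \cite{De} for a body with constant velocity and by Chang and Jin \cite{CJ} for a body at rest; for the Green tensor of the half space, see \cite{KLLT}.
We are not aware of an earlier bound of the form \eqref{green} in an exterior domain.

Theorem \ref{thm2} gives \eqref{asami} for all $\alpha<3-3/r$, with no relation between $\alpha$ and $q$, and shows that this range is exact.
It also gives matching upper and lower bounds for $T(t,s)$ and $\nabla T(t,s)$ as operators between weighted spaces.
In particular, a steady translation costs exactly the factor $\tau^{\alpha/2}$.
The lower bound also disproves the conjecture of \cite{Hi11}, \cite[Remark 2.1]{Hi20} that a translation improves the decay of $\nabla T(t,s)$ in $L^r$ for $3<r\le6$.
Theorem \ref{thm3} and Corollary \ref{cor} concern the nonlinear problem.
For the periodic flow of \cite{A26} they give
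\[
\|\rho^\alpha w(t)\|_q=o\big(t^{-\frac12+\frac3{2q}+\frac\alpha2}\big),\qquad 0\le\alpha<2,
\]
under weaker smallness conditions, and the solution is strong when $\alpha\ge1$.

The main step is a sharp local energy decay estimate.
We cut the time interval in the middle and compare the flow with a whole space flow on each half.
This leads to a quadratic inequality, which improves any decay rate $\tau^{-\gamma}$ with $\gamma>1$ to the optimal one.
The mechanism is akin to Jaffard's theorem \cite{Ja} on matrices with polynomial off-diagonal decay.
The cut-off formula is the one used in \cite{Hi18}, and representations that avoid the pressure appear in \cite{CJ}.
The passage to power weights follows Stein \cite{St}.
In the nonlinear part we use a kernel inequality of the kind known for parabolic equations with drift \cite{Zh}, and the weak-type argument of Meyer \cite{Me} and Yamazaki \cite{Y}.

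Section \ref{s-result} states the results, and Section \ref{s-prelim} contains the cut-off formulas.
The local energy decay and Theorem \ref{thm1} are proved in Section \ref{s-led}, and Theorem \ref{thm2} in Section \ref{s-wei}.
Section \ref{s-ns} deals with the Navier-Stokes flow.

\section{Main Results}\label{s-result}
Let $B_R(x)$ be the open ball with center $x$ and radius $R$, and put $B_R=B_R(0)$, $D_R=D\cap B_R$.
We assume $\R^3\setminus D\subset B_1$ and extend functions on $D$ by zero.
We write $\|\cdot\|_{q,\Omega}$ for the norm of $L^q(\Omega)$, $\|\cdot\|_q$ if $\Omega$ is $D$ or $\R^3$, and $\|\cdot\|_{L^{q,r}}$ for Lorentz norms.
The conjugate exponent of $q$ is $q'$.
We also need the local norms
\[
[f]_q(x)=\|f\|_{q,D\cap B_1(x)},\qquad x\in\R^3.
\]
For $1<q<\infty$, the space $L^q_\sigma$ is the closure in $L^q$ of the class $C^\infty_{0,\sigma}$ of solenoidal test fields.
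The Fujita-Kato projections onto $L^q_\sigma(D)$ and $L^q_\sigma(\R^3)$ are denoted by $P$ and $P_0$.
We put
\begin{gather*}
L^q_\alpha=\{f;\ \rho^\alpha f\in L^q(D)\},\qquad L^q_{\alpha,\sigma}=L^q_\alpha\cap L^q_\sigma(D),\\
Y_q=\{f\in L^q_\sigma(D)\cap W^{1,q}_0(D)\cap W^{2,q}(D);\ \rho\nabla f\in L^q(D)\}.
\end{gather*}
The projection $P$ is bounded on $L^q_\alpha$ for $0\le\alpha<3-3/q$, see \cite{FS}.
Unless otherwise stated, constants depend only on $m,\theta,D$ and the exponents involved.

We extend $\eta,\omega$ to $t<0$ by their values at $t=0$.
The following facts are known; see \cite[Section 2]{Hi20} for items 1--3 and \cite[Theorem 2.2]{AH25} for item 4.

\begin{proposition}[\cite{AH25,HR14,Hi18,Hi20}]\label{known}
Let $1<q<\infty$. Then $\{T(t,s)\}_{t\ge s}$ is a strongly continuous evolution operator on $L^q_\sigma(D)$ with the following properties.
\begin{enumerate}
\item For $q\le r\le\infty$ we have $\|T(t,s)f\|_r\le C\tau^{-\kappa}\|f\|_q$.
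If $r<\infty$, then $T(t,s)f\in W^{1,r}_0(D)$ for $t>s$, and $\|\nabla T(t,s)f\|_r\le C\tau^{-\frac12-\kappa}\|f\|_q$ for $\tau\le2$.
\item If $f\in Y_q$, then $\partial_sT(t,s)f=T(t,s)P\mathcal L(s)f$ in $L^q_\sigma(D)$.
\item The adjoint $T(t,s)^*$ equals $\widetilde T(-s,-t)$, where $\widetilde T$ belongs to the reversed motion $-\eta(-t)$, $-\omega(-t)$.
\item If $q>3/2$ and $f\in L^q_{1,\sigma}$, then $u=T(\cdot,s)f$ belongs to $C^1((s,\infty);L^q_\sigma(D))\cap C((s,\infty);W^{2,q}(D))$, takes values in $Y_q$, and solves $\partial_tu+P\mathcal L(t)u=0$.
\end{enumerate}
\end{proposition}

The position of the point $x$ in the inertial frame is $X_t(x)=\Phi(0,t)(x+b(t,0))$.
Our estimates involve the regularized parabolic distance in that frame,
\begin{align*}
d(x,t;y,s)&=1+|t-s|^{1/2}+|X_t(x)-X_s(y)|\\
&=1+|t-s|^{1/2}+|x+b(t,s)-\Phi(t,s)y|,
\end{align*}
and the functions
\[
d(t,s)=d(0,t;0,s),\qquad \psi(x,t)=\int_{\R}d(x,t;0,\sigma)^{-4}d\sigma,\qquad \mu(\tau)=1+\frac1\tau.
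\]
A bare $d$ stands for $d(x,t;y,s)$.
For $q=1$, the operator $T(t,s)P$ below is the continuous extension from $C_0^\infty(D)$.

\begin{theorem}\label{thm1}
Let $1\le q\le r\le\infty$, $q\ne\infty$ and $r\ne1$. For all $t>s$, $x\in\R^3$ and $f\in L^q(D)$,
\begin{equation}\label{pt0}
[T(t,s)Pf]_r(x)\le C\mu(\tau)^{\kappa}\int_{\R^3}d^{-3}\,[f]_q(y)\,dy.
\end{equation}
If $r<\infty$, then also
\begin{equation}\label{pt1}
[\nabla T(t,s)Pf]_r(x)\le C\mu(\tau)^{\frac12+\kappa}\int_{\R^3}\big(d^{-4}+\psi(x,t)d^{-3}\big)[f]_q(y)\,dy.
\end{equation}
\end{theorem}

\begin{remark}
The case $(q,r)=(1,\infty)$ says that $T(t,s)P$ has a kernel satisfying \eqref{green}.
For $f$ supported in $D_R$, $\tau\ge1$ and $r<\infty$ we obtain
\[
\|T(t,s)Pf\|_{W^{1,r}(D_R)}\le C_R\big(\sqrt\tau+|b(t,s)|\big)^{-3}\|f\|_1.
\]
This removes the loss $\varepsilon$ from the rate $\tau^{-3/2+\varepsilon}$ of \cite[Proposition 6.1]{Hi20}.
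For the Oseen semigroup with a fixed $\eta\ne0$ it gives $\tau^{-3}$ in place of the rate $\tau^{-3/2}$ of \cite{KS}.
\end{remark}

\begin{theorem}\label{thm2}
Let $q,r$ be as in Theorem \ref{thm1}, let $j\in\{0,1\}$, with $r<\infty$ if $j=1$, and let $\alpha\ge0$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{range}
\alpha<3+j-\frac3r\qquad\mbox{or}\qquad(j,r,\alpha)=(0,\infty,3).
\end{equation}
Then, for all $t>s$ and $f\in L^q_\alpha$,
\begin{equation}\label{wei}
\begin{split}
\|\rho^\alpha\nabla^jT(t,s)Pf\|_r\le{}& C\tau^{-\frac j2-\kappa}\big(\|\rho^\alpha f\|_q+d(t,s)^\alpha\|f\|_q\big)\\
&+Cj(1+\tau)^{-\frac3{2q}}\|f\|_q.
\end{split}
\end{equation}
\item If \eqref{range} fails, then for every $t>s$ there is $f\in C^\infty_{0,\sigma}(D)$ such that $\rho^\alpha\nabla^jT(t,s)f\notin L^r(D)$.
\item Let $\alpha<3-3/q$, and put
\[
\mathcal M_j(t,s)=\tau^{-\frac j2-\kappa}\Big(1+\frac{|b(t,s)|}{1+\sqrt\tau}\Big)^\alpha+j(1+\tau)^{-\frac3{2q}}d(t,s)^{-\alpha}.
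\]
The norm of $\nabla^jT(t,s):L^q_{\alpha,\sigma}\to L^r_\alpha$ is at most $C\mathcal M_j(t,s)$ for all $t>s$.
There are constants $c,\tau_0>0$ such that it is at least $c\mathcal M_j(t,s)$ whenever $\tau\ge\tau_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $d(t,s)\le C(1+\tau)$, item 1 implies all four estimates of \cite[Theorem 2.1]{A26} and extends the first two of them to $\alpha\ge1$.
The last term of \eqref{wei} is absorbed by the preceding ones if $r\le3$.
When $\eta=0$, item 3 shows that the estimates in \cite{A26} for a purely rotating body are sharp.
\end{remark}

\begin{remark}
Let $\alpha=0$ and $r>3$. By item 3, the norm of $\nabla T(t,s):L^q_\sigma\to L^r$ is comparable to $\tau^{-3/(2q)}$ for large $\tau$, whatever the rigid motion is.
For a body at rest, the optimality of this exponent is due to Maremonti and Solonnikov \cite{MS}.
It was conjectured in \cite[Section 5]{Hi11} that the faster rate $\tau^{-1/2-\kappa}$ holds up to $r=6$ if $\eta\neq0$; this is therefore false.
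\end{remark}

We turn to the nonlinear problem.
If $v$ is a basic flow, the disturbance $w=u-v$ is sought as a solution of
\begin{equation}\label{ie}
w(t)=T(t,0)w_0-\int_0^tT(t,\sigma)P\dv(w\otimes w+w\otimes v+v\otimes w)\,d\sigma,
\end{equation}
where $\langle T(t,s)P\dv F,g\rangle=-\langle F,\nabla T(t,s)^*Pg\rangle$.
By a mild solution we mean a solution $w\in C([0,\infty);L^3_\sigma(D))$ for which $t^{1/4}w$ is continuous in $L^6(D)$ and vanishes at $t=0$.
Given $p\in(6,\infty)$ and $\varepsilon>0$, we put $p_*=3p/(p+3)\in(2,3)$ and
\begin{gather*}
\Gamma(t)=\frac{\sup_{0\le\sigma\le t}d(\sigma,0)}{1+\sqrt t},\\
\Lambda(t)=\min\Big\{(1+t)^{\frac3{2p}},\ 1+\varepsilon^{-1}\sup_{\sigma>0}\big\|[v(\sigma)]_\infty\big\|_{p_*}\Big\}.
\end{gather*}
We set $\Lambda_q=1$ for $q<p$ and $\Lambda_q=\Lambda$ for $q\ge p$.
The function $\Lambda$ is bounded if $v$ is subcritical, in the sense that the supremum in its definition is finite.

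\begin{theorem}\label{thm3}
For $p\in(6,\infty)$ there is $\varepsilon=\varepsilon(p,m,\theta,D)>0$ with the following property.
Let $v$ be measurable and $w_0\in L^3_\sigma(D)$, with
\[
\dv v=0,\qquad |v(x,t)|\le\varepsilon\rho(x)^{-1},\qquad \|w_0\|_3\le\varepsilon.
\]
Then \eqref{ie} has a unique global mild solution, and the following hold.
\begin{enumerate}
\item For $t>0$ and a.e.\ $x\in D$,
\begin{equation}\label{ns-pt}
|w(x,t)|\le C\Lambda(t)\mu(t)^{1/2}\int_{\R^3}d(x,t;y,0)^{-3}[w_0]_3(y)\,dy.
\end{equation}
\item Let $0\le\alpha<2$ and $w_0\in L^3_\alpha$. For $q\in[3,\infty]$ and $t>0$,
\begin{equation}\label{ns-0}
\|\rho^\alpha w(t)\|_q\le C\Lambda_q(t)\,t^{-\frac12+\frac3{2q}}\,\Gamma(t)^\alpha\|\rho^\alpha w_0\|_3.
\end{equation}
If $M=\sup_t\|\nabla v(t)\|_3<\infty$, then, for $r=3$, $t>0$ and for $r\in(3,\infty)$, $t\ge4$,
\begin{equation}\label{ns-1}
\|\rho^\alpha\nabla w(t)\|_r\le C_M\Lambda(t)\,t^{-\frac12}\,\Gamma(t)^\alpha\|\rho^\alpha w_0\|_3.
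\end{equation}
In both estimates, the left side is $o$ of the right side as $t\to\infty$.
\item Let $w_0\in L^3_1$ and $M<\infty$, and let $v$ and $\nabla v$ be locally H\"older continuous in $t>0$ with values in $L^\infty(D)$ and $L^3(D)$, respectively.
Then $w$ is a strong solution: $w(t)\in Y_3$ for $t>0$ and
\[
w\in C^1((0,\infty);L^3_\sigma(D))\cap C((0,\infty);W^{2,3}(D)).
\]
\end{enumerate}
\end{theorem}

The basic flow considered in \cite{A26} is the following one.
Its existence and the bound with $j=0$ are due to Galdi \cite{Ga22}, and the bound with $j=1$ to T.~Takahashi.
We use the statement in \cite[Proposition 2.3]{A26}.

\begin{proposition}\label{periodic}
Let $\eta,\omega$ be $\mathcal T$-periodic and of class $W^{2,2}$, and let the mean value of $\eta$ be $\lambda e_1$ with $\lambda>0$.
Assume that $\omega=0$ or that $\eta,\omega$ are parallel to $e_1$.
If $\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}$ is small in terms of $D$ and $\mathcal T$, then the equations and boundary conditions in \eqref{ns} have a $\mathcal T$-periodic solution $v$ with
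\begin{equation}\label{wake}
|\nabla^jv(x,t)|\le\frac{C(D,\mathcal T)\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}}{\{\rho(x)(1+\lambda|x|+\lambda x_1)\}^{1+j/2}},\qquad j=0,1.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor}
Let $v$ be as in Proposition \ref{periodic}, and let $w_0\in L^3_\sigma(D)$.
If $\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}+\|w_0\|_3$ is small in terms of $D$ and $\mathcal T$, then \eqref{ie} has a unique global mild solution, and \eqref{ns-pt} holds with a constant in place of $\Lambda(t)$.
If $w_0\in L^3_\alpha$ with $0\le\alpha<2$, then
\[
\|\rho^\alpha w(t)\|_q=o\big(t^{-\frac12+\frac3{2q}+\frac\alpha2}\big),\qquad \|\rho^\alpha\nabla w(t)\|_r=o\big(t^{-\frac12+\frac\alpha2}\big)
\]
as $t\to\infty$, for $q\in[3,\infty]$ and $r\in[3,\infty)$.
If $\alpha\ge1$, the solution is strong.
If $w_0$ has bounded support, then $|w(x,t)|\le C(\sqrt t+|x+\lambda te_1|)^{-3}$ for $t\ge1$, with $C$ depending on the data.
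\end{corollary}

\begin{remark}
In \cite[Theorem 2.2]{A26} one needs $\alpha<1$ and the smallness of $\|\rho^\alpha w_0\|_3$ and of $\lambda^{-3/4}\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}$, and the exponents contain $\alpha$ in place of $\alpha/2$.
Our exponents cannot be lowered in estimates that are uniform in the data, for any $q$ and for $r=3$; see Remark \ref{sharp-ns}.
We do not claim that \eqref{ns-1} is optimal for $r>3$.

Theorem \ref{thm3} also covers critical flows, such as those of \cite{Ga22} with $\lambda=0$, for which $\Gamma$ is bounded.
We do not know whether the factor $\Lambda(t)\le(1+t)^{3/(2p)}$ is needed for such flows.
\end{remark}

\section{Preliminaries}\label{s-prelim}

\subsection{The distance $d$}
The map $X_t$ is an isometry and $|b(t,s)|\le m|t-s|$.
Hence $d$ satisfies the triangle inequality, and it changes at most by a bounded factor when $x$ or $y$ moves by a bounded distance.
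The same is true of $d(x,t;0,\sigma)$ when $\sigma$ moves by a bounded amount.
The reversed motion satisfies \eqref{rigid} and has the position map $X_{-t}$.
Thus every estimate proved for $T(t,s)$ applies to $T(t,s)^*$, with $(x,t)$ and $(y,s)$ interchanged.

In an integral over a compact interval $J$, we write $\nu$ for the Lebesgue measure on $J$ plus a unit mass at each end point.

\begin{lemma}\label{lem-d}
We have $\psi\le C\rho^{-1}$, and $\sup_t\|\psi(\cdot,t)\|_e\le C$ for $e>3/2$. Moreover, uniformly in $J$,
\begin{align}
\int_Jd(x,t;0,\sigma)^{-3}d(0,\sigma;y,s)^{-3}d\nu(\sigma)&\le Cd^{-3},\label{conv0}\\
\int_Jd(x,t;0,\sigma)^{-4}d(0,\sigma;y,s)^{-3}d\nu(\sigma)&\le C\big(d^{-4}+\psi(x,t)d^{-3}\big).\label{conv1}
\end{align}
\end{lemma}

\begin{proof}
If $|t-\sigma|\le|x|/(2m+2)$, then $d(x,t;0,\sigma)\ge\rho(x)/2$.
For the other $\sigma$ we use $d(x,t;0,\sigma)\ge1+|t-\sigma|^{1/2}$.
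This gives $\psi\le C\rho^{-1}$.
The $L^e$-bound follows from $\|d(\cdot,t;0,\sigma)^{-4}\|_e\le C(1+|t-\sigma|)^{-2+\frac3{2e}}$.
Next,
\[
\int_Jd(x,t;0,\sigma)^{-3}d\nu\le C,\qquad \int_Jd(x,t;0,\sigma)^{-4}d\nu\le C\psi(x,t).
\]
For each $\sigma$, one of the two distances in \eqref{conv0} is at least $d/2$. This proves \eqref{conv0} and \eqref{conv1}.
\end{proof}

\subsection{Whole space flow}
With $\Phi=\Phi(t,s)$ and $b=b(t,s)$, the evolution operator in $\R^3$ is
\[
U(t,s)f(x)=\Phi\,(e^{\tau\Delta}f)\big(\Phi^\top(x+b)\big).
\]
The kernel $E(z,\tau)$ of $e^{\tau\Delta}P_0$ satisfies $|\nabla^kE(z,\tau)|\le C_k(|z|+\sqrt\tau)^{-3-k}$, see \cite{So}.
For $\tau=0$ this holds at $z\ne0$.

\begin{lemma}\label{lem-whole}
\begin{enumerate}
\item Let $t\ge s$ and $k\in\{0,1,2\}$. If $\tau\ge1$, or if $||x|-|y||\ge1$ for all $y$ in the support of $f$, then
$|\nabla^kU(t,s)P_0f(x)|\le C\int d^{-3-k}|f(y)|\,dy$.
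\item Let $j,q,r$ be as in Theorem \ref{thm2}. If $f$ is supported in $B_1(y)$, then
$\|\nabla^jU(t,s)P_0f\|_{r,B_1(x)}\le C\mu(\tau)^{\frac j2+\kappa}d^{-3-j}\|f\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In item 1, $|x+b-\Phi y|\ge||x|-|y||-m\tau$. Hence $|x+b-\Phi y|+\sqrt\tau$ is bounded below, and so it is comparable to $d$.
The kernel bound also gives item 2 if $\tau\ge1$ or $|x+b-\Phi y|\ge3$.
Otherwise $d\le5$, and we use the $L^q$-$L^r$ estimate of $\nabla^je^{\tau\Delta}P_0$.
\end{proof}

\subsection{Cut-off formulas}
For $k\in\{1,3\}$, let $\mathcal A=\{k<|x|<k+1\}$ and choose $\phi\in C_0^\infty(B_{k+1})$ equal to $1$ near $\overline{B_k}$.
Let $\mathbb B$ be the Bogovski\u\i\ operator of $\mathcal A$; it solves $\dv\mathbb Bg=g$ when $\int_{\mathcal A}g=0$.
For $1<e<\infty$ it is bounded from $W^{l,e}_0(\mathcal A)$ to $W^{l+1,e}_0(\mathcal A)$, $l\ge0$, and from $W^{1,e'}(\mathcal A)^*$ to $L^e(\mathcal A)$, see \cite{Ga-b,GHH}.
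For a solenoidal field $a$ on $\R^3$ we put
\[
\mathcal C_ka=\phi a-\mathbb B[\nabla\phi\cdot a].
\]
This field is solenoidal, equals $a$ in $B_k$, and vanishes outside $B_{k+1}$.

\begin{lemma}\label{lem-cut}
Let $a\in L^q_\sigma(\R^3)$, $1<q<\infty$, and $\zeta(\sigma)=U(\sigma,s)a$. Then
\begin{equation}\label{cut}
T(t,s)Pa=(1-\mathcal C_k)\zeta(t)+T(t,s)P\mathcal C_ka+\int_s^tT(t,\sigma)PF(\sigma)\,d\sigma,
\end{equation}
where $F(\sigma)$ is supported in $\overline{\mathcal A}$ and $\|F(\sigma)\|_e\le C\|\zeta(\sigma)\|_{W^{1,e}(\mathcal A)}$ for $1<e<\infty$.
\end{lemma}

\begin{proof}
Since $\partial_\sigma\zeta=-\mathcal L\zeta$, the field $F=(\partial_\sigma+\mathcal L)\mathcal C_k\zeta$ equals
\[
[\mathcal L,\phi]\zeta+\mathbb B[\nabla\phi\cdot\mathcal L\zeta]-\mathcal L\,\mathbb B[\nabla\phi\cdot\zeta].
\]
Its estimate follows from the bounds for $\mathbb B$; the one of negative order is used for $\mathbb B[\nabla\phi\cdot\Delta\zeta]$.
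If $a\in C^\infty_{0,\sigma}(\R^3)$, then $(1-\mathcal C_k)\zeta(\sigma)\in Y_q$, and item 2 of Proposition \ref{known} gives
\[
\partial_\sigma\{T(t,\sigma)(1-\mathcal C_k)\zeta(\sigma)\}=-T(t,\sigma)PF(\sigma).
\]
Integration yields \eqref{cut}.
The general case follows by density, because $\|F(\sigma)\|_q\le C\mu(\sigma-s)^{1/2}\|a\|_q$.
\end{proof}

In the next two lemmas, $1<q_0<\infty$, $f\in L^{q_0}(D)$, and
\begin{equation}\label{def-h}
u(\sigma)=T(\sigma,s)Pf,\quad h(\sigma)=\|u(\sigma)\|_{q_0,D_6}\quad(\sigma>s),\qquad h(s)=\|f\|_{1,D_6}.
\end{equation}
The first one controls the flow away from the body by $h$ alone.

\begin{lemma}\label{lem-ext}
For $s<t\le t'$, $j\in\{0,1\}$ and a.e.\ $x$ with $|x|>3$,
\[
\big|\nabla^j\{U(t',t)u(t)-U(t',s)P_0f\}(x)\big|\le C\int_{[s,t]}d(x,t';0,\sigma)^{-3-j}h(\sigma)\,d\nu(\sigma).
\]
\end{lemma}

\begin{proof}
Let $g\in C_0^\infty(\{|x|>3\})$ and $\varphi(\sigma)=U(t',\sigma)^*P_0\partial_i^jg$.
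By Lemma \ref{lem-whole},
\[
\|\varphi(\sigma)\|_{W^{1,\infty}(B_2)}\le C\int d(x,t';0,\sigma)^{-3-j}|g(x)|\,dx.
\]
Apply Lemma \ref{lem-cut} to the reversed motion, with $k=1$ and $a=\varphi(t)$, and pair the result with $f$. We get
\[
\langle u(t),\varphi(t)\rangle-\langle f,\varphi(s)\rangle=\langle u(t),\mathcal C_1\varphi(t)\rangle-\langle f,\mathcal C_1\varphi(s)\rangle+\int_s^t\langle u(\sigma),F(\sigma)\rangle\,d\sigma.
\]
The left side is $\langle U(t',t)u(t)-U(t',s)P_0f,\partial_i^jg\rangle$.
The right side is at most $C\int_{[s,t]}h(\sigma)\|\varphi(\sigma)\|_{W^{1,\infty}(B_2)}d\nu$ in modulus.
As $g$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-int}
Let $s+1\le t_*<t$. For $\sigma\in[t_*,t]$ put
\[
Z(\sigma)=\int_Dd(0,\sigma;y,s)^{-3}|f(y)|\,dy+\int_{[s,t_*]}d(\sigma,\sigma')^{-3}h(\sigma')\,d\nu(\sigma').
\]
Then
\begin{equation}\label{int}
u(t)=u_1+T(t,t_*)Pu_2+\int_{t_*}^tT(t,\sigma)PF(\sigma)\,d\sigma,
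\end{equation}
where $u_2$ and $F(\sigma)$ vanish outside $B_4$ and, for every $e\in(1,\infty)$,
\[
\|u_1\|_{W^{1,e}(D_6)}\le CZ(t),\qquad\|u_2\|_{q_0}\le Ch(t_*),\qquad\|F(\sigma)\|_e\le CZ(\sigma).
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem-cut} on $[t_*,t]$ with $k=3$ and $a=u(t_*)$.
By Lemma \ref{lem-ext} and item 1 of Lemma \ref{lem-whole}, the field $\zeta(\sigma)=U(\sigma,t_*)u(t_*)$ satisfies $|\zeta(\sigma)|+|\nabla\zeta(\sigma)|\le CZ(\sigma)$ on $\{3<|x|<6\}$.
\end{proof}

\section{Local energy decay estimates and proof of Theorem \ref{thm1}}\label{s-led}
Let $1<q<\infty$.
For $t>s$, let $N(t,s)$ be the best constant in the inequality $\|T(t,s)Pf\|_{q,D_6}\le N(t,s)\|f\|_q$ for $f$ supported in $D_6$, and put $N(s,s)=1$.
The $L^q$-$L^q$ estimate and the $L^e$-$L^\infty$ estimate with $e=\min\{q,6/5\}$ give
\begin{equation}\label{crude}
N(t,s)\le C(1+t-s)^{-5/4}.
\end{equation}
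The following improvement is the key to the paper.

\begin{proposition}\label{prop-led}
We have $N(t,s)\le Cd(t,s)^{-3}$ for all $t\ge s$.
\end{proposition}

\begin{proof}
Let $\tau\ge2$ and $t_*=(s+t)/2$.
Apply Lemma \ref{lem-int} with $q_0=q$ to $f$ supported in $D_6$, $\|f\|_q=1$.
Then $h(\sigma')\le CN(\sigma',s)$, and the first term of $Z$ is dominated by the mass of $\nu$ at $\sigma'=s$.
Hence
\begin{equation}\label{quad}
N(t,s)\le C\int_{[t_*,t]}\int_{[s,t_*]}N(t,\sigma)\,d(\sigma,\sigma')^{-3}N(\sigma',s)\,d\nu(\sigma')\,d\nu(\sigma).
\end{equation}
Here $u_1$ corresponds to the mass at $\sigma=t$, and $u_2$ to the masses at $\sigma=\sigma'=t_*$.

For $\tau_1>0$ put $Q(\tau_1)=\sup\{d(t,s)^3N(t,s);\ 0\le t-s\le\tau_1\}$.
This is finite, since $d(t,s)\le C(1+\tau)$.
Let $2\le\tau\le\tau_1$, multiply \eqref{quad} by $d(t,s)^3$, and use
\[
d(t,s)^3\le9\{d(t,\sigma)^3+d(\sigma,\sigma')^3+d(\sigma',s)^3\}.
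\]
By \eqref{crude}, the middle term contributes at most a constant.
The first term contributes at most
\begin{align*}
&CQ(\tau_1)\int_{[s,t_*]}\int_{[t_*,t]}d(\sigma,\sigma')^{-3}d\nu(\sigma)\,N(\sigma',s)\,d\nu(\sigma')\\
&\quad\le CQ(\tau_1)\int_{[s,t_*]}(1+t_*-\sigma')^{-\frac12}(1+\sigma'-s)^{-\frac54}d\nu(\sigma')\le CQ(\tau_1)\tau^{-\frac12},
\end{align*}
and the third term is symmetric to it.
Thus $d(t,s)^3N(t,s)\le C_0+C_0Q(\tau_1)\tau^{-1/2}$, with $C_0$ independent of $\tau_1$.
For $\tau_2=2+4C_0^2$ we conclude that $Q(\tau_1)\le\max\{Q(\tau_2),C_0+Q(\tau_1)/2\}$.
So $Q$ is bounded.
\end{proof}

\begin{corollary}\label{cor-led}
If $1<q<\infty$ and $f$ is supported in $B_1(y)$, then
\[
\|T(t,s)Pf\|_{q,D_6}\le Cd(0,t;y,s)^{-3}\|f\|_q.
\]
\end{corollary}

\begin{proof}
For $|y|\le5$ this is Proposition \ref{prop-led}.
For $|y|>5$ use \eqref{cut} with $k=1$ and $a=P_0f$.
Since $a-f$ is a gradient, $Pa=Pf$.
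By Lemma \ref{lem-whole}, both $\|\zeta(\sigma)\|_{W^{1,\infty}(B_2)}$ and $\|\zeta(\sigma)\|_{q,B_6}$ are at most $Cd(0,\sigma;y,s)^{-3}\|f\|_q$.
Therefore
\[
\|T(t,s)Pf\|_{q,D_6}\le C\|f\|_q\int_{[s,t]}N(t,\sigma)d(0,\sigma;y,s)^{-3}d\nu(\sigma),
\]
and we conclude by Proposition \ref{prop-led} and \eqref{conv0}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}}.
By density and the formula $f=|B_1|^{-1}\int1_{B_1(y)}f\,dy$, it suffices to take a bounded $f$ supported in $B_1(y)$, with $\|f\|_q=1$.
We have to bound $[\nabla^ju(t)]_r(x)$ by $C\mu(\tau)^{j/2+\kappa}$ times the kernel in \eqref{pt0} or \eqref{pt1}.

In \eqref{def-h}, take $q_0=q$ if $q>1$ and $q_0=\min\{r,3/2\}$ if $q=1$.
Then $\kappa_0=\frac32(\frac1q-\frac1{q_0})\le\min\{\kappa,\frac12\}$. We claim that
\begin{equation}\label{h}
h(\sigma)\le C\mu(\sigma-s)^{\kappa_0}d(0,\sigma;y,s)^{-3}\quad(\sigma>s),\qquad h(s)\le Cd(0,s;y,s)^{-3}.
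\end{equation}
The second bound is clear.
For $q>1$ the first is Corollary \ref{cor-led}.
For $q=1$ it follows by duality from \eqref{pt0} for the adjoint, with the exponents $(q_0',\infty)$.
So we carry out the argument below first for $q>1$ and then for $q=1$.
The factor $\mu(\sigma-s)^{\kappa_0}$ is integrable near $\sigma=s$ and bounded for $\sigma\ge s+1$.
Hence, in our integrals over an interval $[s,t']$, it may be replaced by $\mu(t'-s)^{\kappa_0}$.

{\it Case $|x|\ge4$.}
Combine Lemma \ref{lem-ext} for $t'=t$ with \eqref{h}, \eqref{conv0}--\eqref{conv1} and item 2 of Lemma \ref{lem-whole}.

In the remaining cases $|x|<4$. Then $\psi(x,t)\ge c>0$, and it suffices to show
\begin{equation}\label{near}
\|\nabla^ju(t)\|_{r,D_5}\le C\mu(\tau)^{\frac j2+\kappa}d(0,t;y,s)^{-3}.
\end{equation}
We use the smoothing estimate
\begin{equation}\label{smooth}
\|\nabla^jT(t,\sigma)PF\|_r\le C(t-\sigma)^{-\frac12}\|F\|_e,\qquad 0<t-\sigma\le2,
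\end{equation}
where $e=r$ if $r<\infty$ and $e=3$ if $(j,r)=(0,\infty)$.

{\it Case $|x|<4$, $\tau\ge2$.}
Apply Lemma \ref{lem-int} with $t_*=t-1$.
By \eqref{h} and \eqref{conv0}, $h(t_*)$ and $Z(\sigma)$ are at most $Cd(0,t;y,s)^{-3}$.
Now \eqref{near} follows from \eqref{int}, \eqref{smooth}, item 1 of Proposition \ref{known} and the Sobolev embedding.

{\it Case $|x|<4$, $\tau<2$.}
If $|y|\le7$, then $d\le C$, and \eqref{near} follows from item 1 of Proposition \ref{known}.
For $q=1$ one uses in addition the semigroup property and the $L^1$-$L^{q_0}$ estimate, which is dual to the $L^{q_0'}$-$L^\infty$ estimate.
If $|y|>7$, use \eqref{cut} with $k=1$ and $a=P_0f$.
By Lemma \ref{lem-whole}, $\|\zeta(\sigma)\|_{W^{1,\infty}(B_5)}\le Cd(0,t;y,s)^{-3}$ for $\sigma\in[s,t]$.
The $L^{q_0}$-$L^r$ estimate, applied to $\mathcal C_1a$, and \eqref{smooth} then give \eqref{near}.
\hfill$\Box$

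\section{Proof of Theorem \ref{thm2}}\label{s-wei}

\subsection{Upper bounds}
Fix $t>s$ and put $K=1+\sqrt\tau$, so that $\mu(\tau)K^{-2}$ is comparable to $\tau^{-1}$.
We work with the weights
\[
\rho_R(x)=R+|x|,\qquad R\ge d(t,s)=K+|b(t,s)|.
\]
All constants are independent of $R$.
Note that $\|\rho_R^\alpha[f]_q\|_q$ is comparable to $\|\rho_R^\alpha f\|_q$, and that
\begin{equation}\label{far}
\tfrac12\rho_R(x)\le d\le2\rho_R(x)\le3|x|\qquad\mbox{if }\rho_R(x)>4\rho_R(y).
\end{equation}
The same holds with $x$ and $y$ interchanged.
For $k\in\{3,4\}$ we put $I_kg(x)=\int_{\R^3}d^{-k}g(y)\,dy$.

\begin{lemma}\label{lem-I}
Let $1\le q\le r\le\infty$, with $q<r$ if $k=3$.
Let $0\le\alpha<k-3/r$, or $(r,\alpha)=(\infty,k)$. Then
$\|\rho_R^\alpha I_kg\|_r\le CK^{3-k-2\kappa}\|\rho_R^\alpha g\|_q$.
\end{lemma}

\begin{proof}
By \eqref{far},
\[
\rho_R(x)^\alpha d^{-k}\le C\rho_R(y)^\alpha d^{-k}+C\rho_R(x)^{\alpha-k}1_{\{\rho_R(x)>4\rho_R(y)\}}.
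\]
For the first term we use Young's inequality, noting that $k>3-2\kappa$.
By the inequalities of Minkowski and H\"older, the second term contributes at most
\[
C\int\rho_R^{\alpha-k+\frac3r}|g|\,dy\le C\big\|\rho_R^{-k+\frac3r}\big\|_{q'}\|\rho_R^\alpha g\|_q\le CR^{3-k-2\kappa}\|\rho_R^\alpha g\|_q.
\]
Since $R\ge K$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-wei}
Assume \eqref{range}, with $j=0$ for \eqref{w0} and $j=1$ for \eqref{w1}. Then
\begin{align}
\|\rho_R^\alpha T(t,s)Pf\|_r&\le C\tau^{-\kappa}\|\rho_R^\alpha f\|_q,\label{w0}\\
\|\rho^\alpha\nabla T(t,s)Pf\|_r&\le C\tau^{-\frac12-\kappa}\|\rho_R^\alpha f\|_q+C\mu(\tau)^{\frac12+\kappa}I_3[f]_q(0).\label{w1}
\end{align}
\end{proposition}

\begin{proof}
For $q<r$, \eqref{w0} follows from \eqref{pt0} and Lemma \ref{lem-I}.
Let $q=r$. Put $\Omega_l=\{4^lR\le\rho_R<4^{l+1}R\}$ and $f_l=1_{\Omega_l}f$ for $l\ge0$.
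If $|k-l|\ge2$, then \eqref{pt0} and \eqref{far} give
\[
\|T(t,s)Pf_l\|_{q,\Omega_k}\le C4^{-3\max\{k,l\}+\frac{3k}q+\frac{3l}{q'}}\|f_l\|_q.
\]
If $|k-l|\le1$, we use the boundedness of $T(t,s)P$ on $L^q$. In both cases
\[
\|\rho_R^\alpha T(t,s)Pf_l\|_{q,\Omega_k}\le C4^{-\gamma|k-l|}\|\rho_R^\alpha f_l\|_q,\qquad\gamma=\min\Big\{\frac3{q'}-\alpha,\frac3q+\alpha\Big\}>0.
\]
Young's inequality for sequences yields \eqref{w0}.

To prove \eqref{w1}, we use \eqref{pt1} and put $g=[f]_q$.
The kernel $d^{-4}$ is covered by Lemma \ref{lem-I}, so it remains to estimate $\rho^\alpha\psi I_3g$.

Let $|x|>K$.
The set of $y$ with $\rho_R(x)>4\rho_R(y)$ contributes at most $C\rho^\alpha I_4g$, by \eqref{far} and $\psi\le C\rho^{-1}$.
The other $y$ contribute at most $C|x|^{-1}I_3(\rho_R^\alpha g)$, whose $L^r$-norm over $\{|x|>K\}$ is bounded by
\[
C\big\||x|^{-1}\big\|_{4r,\{|x|>K\}}\|I_3(\rho_R^\alpha g)\|_{4r/3}\le CK^{-1-2\kappa}\|\rho_R^\alpha g\|_q.
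\]

Let $|x|\le K$. Then $I_3g(x)\le CI_3g(0)$, and
\begin{equation}\label{I0}
I_3g(0)\le CK^{-3/q}\|f\|_q.
\end{equation}
If $\alpha\le1-3/r$, then $\rho^\alpha\psi\le C\psi^{1-\alpha}$ is bounded in $L^r$ by Lemma \ref{lem-d}, because $(1-\alpha)r\ge3$.
This gives the last term of \eqref{w1}.
Otherwise $\|\rho^\alpha\psi\|_{r,B_K}\le CK^{\alpha-1+3/r}$, and \eqref{I0} gives the bound $CK^{-1-2\kappa}R^\alpha\|f\|_q$.
\end{proof}

\noindent{\it Proof of item 1 and of the upper bound in item 3}.
Take $R=d(t,s)$.
Item 1 follows from \eqref{w0}--\eqref{I0}.
It contains the upper bound of item 3 for $\tau\le1$, so let $\tau\ge1$ and $\alpha<3/q'$.
Split $f=f_1+f_2$ with $f_1=1_{B_K}f$. Then
\[
\|\rho_R^\alpha f_1\|_1\le C(R/K)^\alpha K^{3/q'}\|\rho^\alpha f\|_q,\qquad\|\rho_R^\alpha f_2\|_q\le C(R/K)^\alpha\|\rho^\alpha f\|_q.
\]
Applying Proposition \ref{prop-wei} to $f_1$ with the exponents $(1,r)$ and to $f_2$ with $(q,r)$, we obtain the first term of $\mathcal M_j$.
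For the second term, H\"older's inequality gives
\[
I_3[f]_q(0)\le C\|\rho^{-\alpha}d(0,t;\cdot,s)^{-3}\|_{q'}\|\rho^\alpha f\|_q\le CR^{-\alpha}K^{-3/q}\|\rho^\alpha f\|_q.
\]
Here we have used that $d(0,t;y,s)\ge R/2$ for $|y|\le R/2$.
\hfill$\Box$

\subsection{Failure outside the range}
\noindent{\it Proof of item 2}.
Suppose that \eqref{range} fails but $\rho^\alpha\nabla^jT(t,s)f\in L^r$ for every $f\in C^\infty_{0,\sigma}(D)$.
Choose $g\in C_0^\infty(\{1<|x|<2\})$ with $\xi=(P_0\partial_1g)(0)\ne0$.
This is possible, since $\partial_1E(\cdot,0)$ does not vanish identically on that annulus.
Put $g_n(x)=(\partial_1g)(x/n)$ and $z_n=T(t,s)^*Pg_n$.
Integrating by parts if $j=1$, we find
\[
|\langle f,z_n\rangle|=|\langle T(t,s)f,g_n\rangle|\le Cn^{3+j-\frac3r-\alpha}\|\rho^\alpha\nabla^jT(t,s)f\|_{r,\{|x|>n\}}\to0.
\]
By Theorem \ref{thm1} for the adjoint, $\{z_n\}$ is bounded in $W^{1,2}_{\rm loc}(\R^3)$.
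The same theorem bounds $\|T(t,\sigma)^*Pg_n\|_{2,D_6}$ uniformly in $n$ and $\sigma\in[s,t]$.
So Lemma \ref{lem-ext} gives
\[
|z_n-U(t,s)^*P_0g_n|\le C_{t,s}\,\rho^{-3}\qquad\mbox{outside }B_3.
\]
Moreover $U(t,s)^*P_0g_n\to\Phi(t,s)^\top\xi$ locally uniformly.
A subsequence of $\{z_n\}$ therefore converges weakly to a solenoidal field $z\in W^{1,2}_{\rm loc}(\R^3)$ that vanishes outside $D$ and tends to $\Phi(t,s)^\top\xi\neq0$ at infinity.
Since $z$ annihilates $C^\infty_{0,\sigma}(D)$, we have $\operatorname{curl}z=0$ in $D$, and hence a.e.\ in $\R^3$.
Thus $z$ is harmonic in $\R^3$ and vanishes on an open set.
It follows that $z=0$, a contradiction.
\hfill$\Box$

\subsection{Lower bounds}\label{s-lower}
Fix $\chi\in C^\infty_{0,\sigma}(\R^3)$ such that $\Xi=e^\Delta\chi$ satisfies $\Xi(0)\ne0$.
For $y_0\in\R^3$ and $\tau\ge9$ put $f(y)=\chi((y-y_0)/\sqrt\tau)$ and $u(\sigma)=T(\sigma,s)Pf$. Then
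\begin{equation}\label{test}
U(t,s)f(x)=\Phi\,\Xi\Big(\frac{\Phi^\top(x+b)-y_0}{\sqrt\tau}\Big),\qquad\|\rho^\alpha Pf\|_q\le C(\sqrt\tau+|y_0|)^\alpha\tau^{\frac3{2q}}.
\end{equation}

\begin{lemma}\label{lem-comp}
We have $\|u(t)-U(t,s)f\|_{6,\{|x|>3\}}\le C$, uniformly in $y_0$, $s$ and $t$.
\end{lemma}

\begin{proof}
The $L^6$-$L^\infty$ estimate gives $h(\sigma)\le C(\tau/(\sigma-s))^{1/4}$ for $\sigma>s$, and $h(s)\le C$.
By Lemma \ref{lem-ext},
\[
\|u(t)-U(t,s)P_0(1_Df)\|_{6,\{|x|>3\}}\le C\int_{[s,t]}(1+t-\sigma)^{-\frac54}h(\sigma)\,d\nu\le C.
\]
It remains to note that $P_0f=f$ and $\|f-1_Df\|_6\le C$.
\end{proof}

\noindent{\it Proof of the lower bound in item 3}.
First take $y_0=0$.
One of the two points $\pm2\sqrt\tau\,\Phi e_1-b$ has modulus at least $\max\{2\sqrt\tau,|b|\}$.
Let $B$ be the ball of radius $\sqrt\tau$ around this point.
On $B$ we have $|x|>3$ and $\rho\ge cd(t,s)$.
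The field $\Xi$ is real analytic and not constant, so it is not constant on $B_1(2e_1)$ or on $B_1(-2e_1)$.
Hence \eqref{test} and Lemma \ref{lem-comp} give
\begin{equation}\label{osc}
\inf_{\xi\in\R^3}\frac1{|B|}\int_B|u(t)-\xi|\,dx\ge2c_0-C\tau^{-\frac14}\ge c_0>0
\end{equation}
for large $\tau$.
Using the Poincar\'e inequality if $j=1$, we obtain
\[
\|\rho^\alpha\nabla^ju(t)\|_r\ge c\,d(t,s)^\alpha\tau^{-\frac j2+\frac3{2r}}.
\]
Division by $\|\rho^\alpha Pf\|_q$ gives the first term of $\mathcal M_j$.

Next take $y_0=\Phi^\top b$, so that $U(t,s)f(x)=\Phi\,\Xi(\Phi^\top x/\sqrt\tau)$.
If $n>3$ is fixed and $\tau$ is large, Lemma \ref{lem-comp} yields
\[
\|u(t)\|_{1,D_n}\ge\tfrac12|\Xi(0)|\,|B_n\setminus B_3|-Cn^{5/2}.
\]
Fix $n$ so that the right side exceeds $1$.
Since $u(t)$ vanishes on $\partial D$, the Poincar\'e inequality gives $\|\nabla u(t)\|_{r,D_n}\ge c$.
By \eqref{test}, this gives the second term of $\mathcal M_1$.
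\hfill$\Box$

\section{Navier-Stokes flow}\label{s-ns}
Fix $p\in(6,\infty)$.
We shall choose first $\delta\le1$ and then $\varepsilon\le\delta$, depending only on $p,m,\theta,D$.
In time integrals we write $\ell=t-\sigma$.

Let $R\ge d(t,s)$.
The dual form of \eqref{pt1} for the adjoint is
\begin{equation}\label{div-pt}
[T(t,s)P\dv F]_r\le C\mu(\tau)^{\frac12+\kappa}\big\{I_4[F]_q+I_3\big(\psi(\cdot,s)[F]_q\big)\big\}
\end{equation}
for $1<q\le r\le\infty$, $q\ne\infty$.
Since $\psi(\cdot,s)$ is bounded in $L^3$, Lemma \ref{lem-I} gives
\begin{equation}\label{div}
\|\rho_R^\alpha T(t,s)P\dv F\|_r\le C\tau^{-\frac12-\kappa}\|\rho_R^\alpha F\|_q
\end{equation}
for $3/2\le q\le r<\infty$ and $\alpha<3-3/r$.
If $3/2<q<r$, real interpolation allows us to use the norm of $L^{q,\infty}$ on the right.
Since $\rho_R^\alpha$ is comparable to $\rho^\alpha+R^\alpha$, \eqref{wei} gives
\begin{equation}\label{grad}
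\|\rho_R^\alpha\nabla T(t,s)Pf\|_r\le C\big(\tau^{-\frac12-\kappa}+(1+\tau)^{-\frac3{2q}}\big)\|\rho_R^\alpha f\|_q,
\end{equation}
where the second summand can be dropped if $r\le3$.
Whenever $\alpha=2$ is admissible in \eqref{w0}, \eqref{div} or \eqref{grad}, complex interpolation between $\alpha=0$ and $\alpha=2$ shows that the constant is uniform in $\alpha\in[0,2]$.
This is why $\delta$ will not depend on $\alpha$.

\subsection{The equation with frozen coefficients}
Let $t_1<\infty$, and let $w$ be a solenoidal field with
\begin{equation}\label{delta}
\sup_{0<t<t_1}t^{1/4}\|w(t)\|_6\le\delta.
\end{equation}
For $f\in L^3(D)$ we consider the linear equation $z=T(\cdot,0)Pf-\mathcal Sz$, where
\[
\mathcal Sz(t)=\int_0^tT(t,\sigma)P\dv\{z\otimes(v+w)+v\otimes z\}\,d\sigma.
\]

\begin{lemma}\label{lem-loc}
If $\delta$ is small, this equation has a unique solution with $t^{1/4}z\in L^\infty(0,t_1;L^6(D))$, namely $z=\sum_{n\ge0}(-\mathcal S)^nT(\cdot,0)Pf$.
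For $\alpha\in[0,2]$ and $0<t<t_1$,
\[
t^{\frac14}\|\rho^\alpha z(t)\|_6\le C_{t_1}\|\rho^\alpha f\|_3.
\]
If $M<\infty$, then also $t^{\frac12}\|\rho^\alpha\nabla z(t)\|_3\le C_{t_1,M}\|\rho^\alpha f\|_3$.
\end{lemma}

\begin{proof}
Let $R=2\sup_{0\le\sigma\le t_1}d(\sigma,0)$. By \eqref{div},
\[
\|\rho_R^\alpha\mathcal Sz(t)\|_6\le C\int_0^t\big(\delta\ell^{-\frac34}\sigma^{-\frac14}+\ell^{-\frac12}\big)\|\rho_R^\alpha z(\sigma)\|_6\,d\sigma.
\]
So $\mathcal S$ has norm at most $C(\delta+\beta^{-1/2})$ with respect to $\sup e^{-\beta t}t^{1/4}\|\rho_R^\alpha z(t)\|_6$.
This is less than $1/2$ for small $\delta$ and large $\beta$.

If $M<\infty$, we write the divergence as $w\cdot\nabla z+(v\cdot\nabla z+z\cdot\nabla v)$ and estimate the two parts in $L^2$ and $L^3$.
By \eqref{w0} and \eqref{grad}, the quantity $\|\rho_R^\alpha z\|_\infty+\|\rho_R^\alpha\nabla z\|_3$ then obeys the same integral inequality, with $(1+M)\ell^{-1/2}$ in place of $\ell^{-1/2}$.
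We conclude in the same way, with the factor $e^{-\beta t}t^{1/2}$.
\end{proof}

\begin{lemma}\label{lem-pt}
Let $z$ be as in Lemma \ref{lem-loc}, and put $W(x,t)=\int d(x,t;y,0)^{-3}[f]_3(y)\,dy$.
If $\delta$ is small, there is a function $\Theta\ge0$ such that, with $C$ independent of $t_1$,
\begin{equation}\label{zW}
[z(t)]_\infty\le C\mu(t)^{\frac12}(1+\Theta(t))W(t),\qquad\|\Theta(t)\|_{L^{p,\infty}}+\|\Theta(t)\|_\infty\le C\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pt0}, $[T(t,0)Pf]_\infty\le C\mu(t)^{1/2}W$.
Now let $z$ be any field with
\[
[z(t)]_\infty\le\mu(t)^{\frac12}(1+\Theta(t))W(t),\qquad\Theta\ge0,\qquad\|\Theta(t)\|_{L^{p,\infty}}\le\Lambda(t).
\]
We show that $\mathcal Sz/(C\delta)$ satisfies the same inequalities with a new function $\Theta'$.
Its values at points of distance at most one will be comparable, so that $\|\Theta'(t)\|_\infty\le C\Lambda(t)$ as well.
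The lemma then follows by summing the series.

Write $d_1=d(x,t;\xi,\sigma)$, $d_2=d(\xi,\sigma;y,0)$, $d=d(x,t;y,0)$ and $\psi=\psi(\xi,\sigma)$.
Since $d\le d_1+d_2$,
\[
(d_1^{-4}+\psi d_1^{-3})d_2^{-3}\le Cd^{-3}\big(d_1^{-4}+\psi d_1^{-3}+d_1^{-1}d_2^{-3}+\psi d_2^{-3}\big).
\]
Put $\gamma(\sigma)=\mu(\ell)^{3/4}\mu(\sigma)^{1/2}$. For $g\ge0$ define
\begin{align*}
J[g](x,t)&=\int_0^t\gamma(\sigma)\int(d_1^{-4}+\psi d_1^{-3})g(\xi,\sigma)\,d\xi\,d\sigma,\\
J'[g](x,t)&=\sup_y\int_0^t\gamma(\sigma)\int(d_1^{-1}d_2^{-3}+\psi d_2^{-3})g(\xi,\sigma)\,d\xi\,d\sigma.
\end{align*}
Then \eqref{div-pt} with $(q,r)=(6,\infty)$ gives
\begin{equation}\label{3G}
[\mathcal Sz(t)]_\infty\le C(J[g]+J'[g])W,\qquad g=([v]_6+[w]_6)(1+\Theta).
\end{equation}

We split $[v]_6+[w]_6=a_1+a_2$, where $a_2=[v]_61_{\{|\xi|\le\sqrt\sigma\}}$.
From $|v|\le\varepsilon/\rho$ and \eqref{delta} we get
\[
\|a_1\|_6\le C\delta\sigma^{-\frac14},\qquad\|a_2\|_{L^{3,\infty}}\le C\delta,\qquad\|a_2\|_{p_*}\le C\delta\Lambda(\sigma).
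\]
Thus $g=g_1+g_2+g_3$ with $g_1=a_1$, $g_2=a_1\Theta$ and $g_3=a_2(1+\Theta)$.
Define exponents by $r_1=6$, $1/r_2=1/6+1/p$ and $r_3=p_*$; then $r_1,r_2>3$ and $r_3>2$.
H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{gi}
\|g_i\|_{L^{r_i,\infty}}\le C\delta\sigma^{-\frac14}(1+\sigma)^{\frac3{2r_i}-\frac14},\qquad\|g_3\|_{L^{p_*,\infty}}\le C\delta\Lambda(\sigma).
\end{equation}
By real interpolation, Lemma \ref{lem-I} holds with $L^{q,\infty}$ in place of $L^q$ when $1<q<r$.
We use it with $\alpha=0$.

Since $d_1\ge(1+\ell)^{1/2}$ and $\psi$ is bounded in $L^2$, we obtain for $i=1,2,3$
\[
J'[g_i]\le C\delta\int_0^t\gamma(\sigma)\sigma^{-\frac14}(1+\sigma)^{-\frac14}\big\{(1+\ell)^{-\frac12}+(1+\sigma)^{-\frac34}\big\}d\sigma\le C\delta\mu(t)^{\frac12}.
\]
Since $\psi$ is bounded in $L^3$, we obtain for $i=1,2$
\[
J[g_i]\le C\delta\int_0^t\gamma(\sigma)(1+\ell)^{-\frac12-\frac3{2r_i}}\sigma^{-\frac14}(1+\sigma)^{\frac3{2r_i}-\frac14}d\sigma\le C\delta\mu(t)^{\frac12}.
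\]
For $t\le2$, both integrals are at most $C\int_0^t\ell^{-3/4}\sigma^{-3/4}d\sigma=Ct^{-1/2}$.
For $t\ge2$ they are bounded; for the second one this uses $r_i>3$.

It remains to prove
\begin{equation}\label{J3}
\|J[g_3](\cdot,t)\|_{L^{p,\infty}}\le C\delta\Lambda(t)\mu(t)^{\frac12},
\end{equation}
since we can then take $\Theta'=J[g_3]/(C\delta\mu(t)^{1/2})$.
For $r\in\{p/2,p,\infty\}$, the inner integral of $J[g_3]$ has $L^r$-norm at most
\[
C\delta\Lambda(t)(1+\ell)^{-1+\frac32(\frac1r-\frac1p)}.
\]
On the set where $\sigma\le1$ or $\ell\le1$ we take $r=p$; the integral of $\gamma$ over this set is at most $C\mu(t)^{1/2}$.
On the rest, $\gamma\le C$, and we cut the integral at an arbitrary $\ell_0>0$.
Apart from the factor $C\delta\Lambda(t)$, the part $\ell\ge\ell_0$ is bounded by $\ell_0^{-3/(2p)}$, and the part $\ell\le\ell_0$ has $L^{p/2}$-norm at most $\ell_0^{3/(2p)}$.
By Chebyshev's inequality, their sum exceeds $2\ell_0^{-3/(2p)}$ on a set of measure at most $\ell_0^{3/2}$.
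This proves \eqref{J3}.
\end{proof}

\begin{lemma}\label{lem-z}
Let $z$ be as above, $0\le\alpha<2$, $0<t<t_1$ and $R\ge2\sup_{0\le\sigma\le t}d(\sigma,0)$.
For $q\in[3,\infty]$, with $C$ independent of $t_1$ and $R$,
\begin{align}
\|\rho_R^\alpha z(t)\|_q&\le C\Lambda_q(t)t^{-\frac12+\frac3{2q}}\|\rho_R^\alpha f\|_3,\label{z3}\\
\|\rho_R^\alpha z(t)\|_q&\le C\Lambda_q(t)t^{-\frac32+\frac3{2q}}\|\rho_R^\alpha[f]_3\|_1\qquad(t\ge1).\label{z1}
\end{align}
\end{lemma}

\begin{proof}
Let $t\ge1$ and $e\in\{1,3\}$. By Lemma \ref{lem-I},
\begin{equation}\label{W}
\|\rho_R^\alpha W(t)\|_r\le Ct^{-\frac32(\frac1e-\frac1r)}\|\rho_R^\alpha[f]_3\|_e,\qquad r\in[3,\infty],\ r>e.
\end{equation}
For $3<r<\infty$ this extends to the Lorentz norms by interpolation.
If $q\ge p$, we use $\|\Theta\|_\infty\le C\Lambda$ in \eqref{zW}.
If $q<p$, we use
\[
\|\rho_R^\alpha\Theta W\|_q\le Ct^{\frac3{2p}}\|\rho_R^\alpha W\|_{L^{r,q}},\qquad\frac1r=\frac1q-\frac1p.
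\]
This proves \eqref{z1}, and also \eqref{z3} for $q>3$, $t\ge1$.
For $t\le1$, \eqref{z3} with $q=6$ follows from Lemma \ref{lem-loc}, and with $q=\infty$ from \eqref{zW}.
For $q=3$ and any $t$, \eqref{w0} and \eqref{div} now give
\begin{align*}
\|\rho_R^\alpha z(t)\|_3&\le C\|\rho_R^\alpha f\|_3+C\int_0^t\big(\ell^{-\frac12}\|w\|_6+\ell^{-\frac34}\|v\|_{L^{3,\infty}}\big)\|\rho_R^\alpha z\|_6\,d\sigma\\
&\le C\|\rho_R^\alpha f\|_3.
\end{align*}
The remaining exponents for $t\le1$ follow by interpolation.
\end{proof}

\subsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}
\noindent{\it Proof of Theorem \ref{thm3}}.
{\it Step 1: existence and item 1.}
By \eqref{div} with $\alpha=0$, Kato's iteration \cite{Ka} in the norm $\sup t^{1/4}\|w(t)\|_6$ gives a unique local mild solution.
It can be continued as long as $\|w(t)\|_6$ stays bounded.
On any interval on which \eqref{delta} holds, $w$ coincides with the solution $z$ of Lemma \ref{lem-loc} for $f=w_0$.
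So \eqref{z3} gives $t^{1/4}\|w(t)\|_6\le C_*\|w_0\|_3$ there, with $C_*\ge1$ independent of the interval.
Put $\varepsilon=\delta/(2C_*)$.
By continuity, \eqref{delta} holds on the whole interval of existence.
Hence the solution is global, and \eqref{zW} gives \eqref{ns-pt}.

{\it Step 2: proof of \eqref{ns-0}.}
For $t\le4$ it is contained in \eqref{z3}.
Let $t\ge4$, $K=1+\sqrt t$ and $R=2K\Gamma(t)$.
Split $w_0=f_1+f_2$ with $f_1=1_{B_K}w_0$, and put
\[
H=\Gamma(t)^\alpha\iota(t),\qquad\iota(t)=K^{\alpha-2}\|[f_1]_3\|_1+\|\rho^\alpha f_2\|_3.
\]
Since $\alpha<2$, H\"older's inequality gives $\iota(t)\le C\|\rho^\alpha w_0\|_3$.
Approximating $w_0$ by fields with bounded support, we see that $\iota(t)\to0$ as $t\to\infty$.
As $z$ is linear in $f$, we may apply \eqref{z1} to $f_1$ and \eqref{z3} to $f_2$, and likewise \eqref{W}.
For $\sigma\in[t/2,t]$, $q\ge3$ and $r>3$ this gives
\begin{equation}\label{H}
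\|\rho_R^\alpha w(\sigma)\|_q\le C\Lambda_q(t)t^{-\frac12+\frac3{2q}}H,\qquad\|\rho_R^\alpha W(\sigma)\|_r\le Ct^{-\frac12+\frac3{2r}}H.
\end{equation}
This proves \eqref{ns-0} and its $o$-version.

{\it Step 3: proof of \eqref{ns-1}.}
For $t\le4$ and $r=3$ we use Lemma \ref{lem-loc}.
Let $t\ge4$, $s=t/2$ and $\Lambda=\Lambda(t)$.
For $\sigma\in[s,t]$,
\begin{equation}\label{vw}
\|\rho_R^\alpha|v||w|\|_{L^{p_*,\infty}}\le C\Lambda t^{-\frac12}H.
\end{equation}
Indeed, $|w|\le C(1+\Theta)W$ and $\|v\Theta\|_{L^{p_*,\infty}}\le C\Lambda$.
The norm of $\rho_R^\alpha vW$ is at most both $\|v\|_{p_*}\|\rho_R^\alpha W\|_\infty$ and $C\varepsilon\|\rho_R^\alpha W\|_p$, so that \eqref{vw} follows from \eqref{H}.

Put $Q=\sup_{s<t'\le t}(t'-s)^{1/2}\|\rho_R^\alpha\nabla w(t')\|_3$, which is finite by Lemma \ref{lem-loc}.
Write the integral equation on $[s,t']$, with $\ell=t'-\sigma$, and estimate each term in the norm $\|\rho_R^\alpha\nabla(\cdot)\|_3$.
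By \eqref{grad} and \eqref{H}, the initial term is at most $C(t'-s)^{-1/2}H$.
The integrand coming from $w\cdot\nabla w$ is at most
\[
C\delta\ell^{-\frac34}(\sigma-s)^{-\frac34}Q.
\]
For $\ell\le1$, the one coming from $v\cdot\nabla w+w\cdot\nabla v$ is at most
\[
C\ell^{-\frac12}\big\{\varepsilon(\sigma-s)^{-\frac12}Q+M\Lambda t^{-\frac12}H\big\}.
\]
For $\ell\ge1$ we keep this last term in divergence form and factor $T(t',\sigma)$ at the midpoint.
Then \eqref{grad}, \eqref{div} and \eqref{vw} bound it by $C\ell^{-1-\frac3{2p}}\Lambda t^{-\frac12}H$.
Integration gives $Q\le C\delta Q+C_M\Lambda H$.
For small $\delta$ we conclude that
\[
\|\rho_R^\alpha\nabla w(\sigma)\|_3\le C_M\Lambda t^{-\frac12}H,\qquad3t/4\le\sigma\le t.
\]

For $r>3$ we write the integral equation on $[3t/4,t]$.
When $\ell\ge1$, \eqref{grad} gives the same powers of $\ell$ as for $r=3$.
So the initial term and the part $\ell\ge1$ of the integral are at most $C_M\Lambda t^{-1/2}H$.
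For $\ell\le1$, the $L^3$-$L^r$ estimate has the integrable singularity $\ell^{-1+3/(2r)}$.
Since $\|w(\sigma)\|_\infty\le C$, the forcing term multiplied by $\rho_R^\alpha$ has $L^3$-norm at most $C_M\Lambda t^{-1/2}H$.
This completes the proof of item 2.

{\it Step 4: item 3.}
Fix $0<s<t_1$. In this step the constants may depend on $s$, $t_1$, $v$ and $w$.
Put $F=w\otimes(v+w)+v\otimes w$ and $g=\dv F$.
By item 2 with $\alpha=1$, the fields $\rho\nabla w$, $\rho g$ and $\rho^2F$ are bounded in $L^3$ on $[s,t_1]$.
Write
\[
w(t)=T(t,s)w(s)-w_1(t),\qquad w_1(t)=\int_s^tT(t,\sigma)Pg(\sigma)\,d\sigma.
\]
The first term has the required regularity by item 4 of Proposition \ref{known}.
The second has better spatial decay. Indeed, \eqref{grad} and \eqref{div} give
\[
\|\rho\nabla T(t,\sigma)Pg\|_3\le C\ell^{-\frac12},\qquad\|\rho^{\frac32}\nabla T(t,\sigma)P\dv F\|_3\le C\ell^{-1}.
\]
By H\"older's inequality $\|\rho^{5/4}\nabla T(t,\sigma)Pg\|_3\le C\ell^{-3/4}$.
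So $\rho^{5/4}\nabla w_1$ is bounded in $L^3$.

Let $A=-P\Delta$ be the Stokes operator in $L^3_\sigma(D)$, which generates an analytic semigroup, and put $\mathcal D(t)=(\eta+\omega\times x)\cdot\nabla-\omega\times$.
For $f\in L^3_{1,\sigma}$, item 4 of Proposition \ref{known} and \eqref{grad} give
\[
T(t,\sigma)f=e^{-(t-\sigma)A}f+\int_\sigma^te^{-(t-\sigma')A}P\mathcal D(\sigma')T(\sigma',\sigma)f\,d\sigma'.
\]
We apply this to $w(s)$ and to $Pg(\sigma)$, and use Fubini's theorem:
\begin{align*}
w(t)&=e^{-(t-s)A}w(s)+\int_s^te^{-(t-\sigma)A}P(\mathcal Dw-g)\,d\sigma,\\
w_1(t)&=\int_s^te^{-(t-\sigma)A}P(\mathcal Dw_1+g)\,d\sigma.
\end{align*}
Both forcing terms are bounded in $L^3$.
Hence $w$ and $w_1$ are locally H\"older continuous on $(s,t_1]$ with values in $D((1+A)^{3/4})\subset W^{1,3}(D)\cap L^\infty(D)$.
It follows that $g$ is locally H\"older continuous in $L^3$.
So is $\mathcal Dw_1$, by \eqref{rigid} and the inequality $\|\rho\varphi\|_3\le\|\rho^{5/4}\varphi\|_3^{4/5}\|\varphi\|_3^{1/5}$ applied to increments of $\nabla w_1$.
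The classical theory of analytic semigroups now gives $w_1\in C^1((s,t_1];L^3_\sigma(D))\cap C((s,t_1];D(A))$.
Since $s$ and $t_1$ are arbitrary, item 3 follows.
\hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}}.
By the Sobolev embedding, \eqref{rigid} holds with $\theta=m=1$.
We apply Theorem \ref{thm3} with $p=12$.
The bound \eqref{wake} gives $|v|\le\varepsilon/\rho$ and $M<\infty$.
Integration over spheres gives
\[
\int_{\R^3}\{\rho(1+\lambda|x|+\lambda x_1)\}^{-p_*}dx\le\frac C\lambda\int_0^\infty\frac{r\,dr}{(1+r)^{p_*}}<\infty,
\]
so $\Lambda$ is bounded.
We have $b(t,0)=\int_0^t\eta\,d\sigma=\lambda te_1+O(1)$, and hence $\Gamma(t)$ is comparable to $\sqrt t$ for large $t$.

It remains to check the H\"older continuity required in item 3.
The field $\tilde v=v-\mathcal C_1(\eta+\omega\times x)$ is solenoidal and vanishes on $\partial D$.
It solves the Stokes system with a force that is bounded in $L^8(D)$, because $\rho|\nabla v|\le C\rho^{-1/2}$ and $\eta,\omega\in C^1$.
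As in Step 4, $v$ is therefore locally H\"older continuous with values in $W^{1,8}(D)\subset L^\infty(D)$.
Since $\nabla v$ is bounded in $L^{5/2}(D)$, interpolation gives its H\"older continuity in $L^3(D)$.
\hfill$\Box$

\begin{remark}\label{sharp-ns}
The lower bound of Theorem \ref{thm2} carries over to the nonlinear flow.
For large $t$, take $f$ and $B$ as in Section \ref{s-lower} with $s=0$ and $y_0=0$.
Put $w_0=c_1Pf$, where $c_1>0$ is so small that $\|w_0\|_3\le\varepsilon$.
The terms with $n\ge1$ in the series of Lemma \ref{lem-loc} carry a factor $\delta$, so that
\[
\|w(t)-T(t,0)w_0\|_6\le C\delta t^{-\frac14}\|w_0\|_3\le C\delta c_1t^{\frac14}.
\]
The mean of $|w(t)-T(t,0)w_0|$ over $B$ is thus at most $C\delta c_1$.
If $\delta$ has been chosen small enough, \eqref{osc} holds for $w(t)/c_1$ with $c_0/2$ in place of $c_0$.
For $j\in\{0,1\}$, $q\ge3$ and $0\le\alpha<2$ we obtain
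\[
\|\rho^\alpha\nabla^jw(t)\|_q\ge c\,t^{-\frac{1+j}2+\frac3{2q}}\Big(\frac{d(t,0)}{\sqrt t}\Big)^\alpha\|\rho^\alpha w_0\|_3.
\]
In the setting of Corollary \ref{cor}, this matches \eqref{ns-0} for every $q$, and \eqref{ns-1} for $r=3$.
\end{remark}

\end{document}
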